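\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\title{Second order asymptotics of small eigenvalues on degenerating hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the small eigenvalues $\la_k$ of a closed hyperbolic surface and the eigenvalues $\mu_k$ of the weighted graph of a Bers pants decomposition satisfy $\la_k=\mu_k-2\mu_k^2\log\mu_k+O(\mu_k^2)$, uniformly on moduli space. We prove corresponding estimates for the Fenchel--Nielsen derivatives, and show that twisting along a geodesic of length $\ell$ changes a small eigenvalue $\la$ at a rate of at most $C\la^2e^{-2\pi^2/\ell}$. Both estimates are sharp. Along degenerating sequences we also compute the next term, using Eisenstein series. This strengthens the main theorem of Gro{\ss}e and Rupflin, extends it to any number of collapsing geodesics, and answers their question on the logarithmic term in the expansion of $\la_1$.
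\end{abstract}

\maketitle

\section{Introduction and results}

Let $M$ be a closed, connected, oriented surface of genus $\gamma\ge2$ with a hyperbolic metric $g$, and let $0=\la_0<\la_1\le\la_2\le\dots$ be the eigenvalues of $-\Delta_g$. We study how the small eigenvalues depend, beyond leading order, on the Fenchel--Nielsen coordinates $(\ell_j,\psi_j)$ of a pants decomposition $\cE=\{\si^1,\dots,\si^{3(\gamma-1)}\}$. Twists are measured as angles, so that a full twist is $2\pi$.

Schoen, Wolpert and Yau \cite{SWY} found the order of magnitude of these eigenvalues. Colbois \cite{Colbois}, Colbois and Colin de Verdi\`ere \cite{CC} and Burger \cite{Burger88} identified the leading term as an eigenvalue of a weighted graph. Burger \cite{Burger90} then showed that the relative error lies between $-C\sqrt\ell$ and $C\ell|\log\ell|$, where $\ell$ bounds the lengths of the collapsing geodesics. Batchelor \cite{Batchelor} obtained the leading term of derivatives with respect to these lengths.

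Our starting point is the work of Gro{\ss}e and Rupflin \cite{GR}. They assume that a single geodesic $\si^1$ collapses, that it separates $M$ into pieces $M^\pm$ of genera $\gamma^\pm$, and that the injectivity radius outside its collar is bounded below. Their main result \cite[Theorem 1.1]{GR} is that
\begin{equation}\label{eq:GR}
\Big|\pd{\la_1}{\ell_1}-\frac{\la_1}{\ell_1}\Big|\le C\ell_1|\log\ell_1|,\qquad
\Big|\pd{\la_1}{\psi_1}\Big|\le C\ell_1^4,\qquad
\Big|\pd{\la_1}{\ell_j}\Big|+\Big|\pd{\la_1}{\psi_j}\Big|\le C\ell_1^2\quad(j\ne1).
\end{equation}
They conclude that the polyhomogeneous expansion of $\la_1$, whose existence comes from the work of Albin, Rochon and Sher \cite{ARS}, begins with
\begin{equation}\label{eq:exp}
\la_1=C_{top}\ell_1+f_{2,1}\ell_1^2\log\ell_1+f_{2,0}\ell_1^2+o(\ell_1^2),\qquad
C_{top}=\frac{|\chi(M)|}{2\pi^2\chi(M^+)\chi(M^-)},
\end{equation}
where $f_{2,1}$ is constant and $f_{2,0}$ is not. They ask whether $f_{2,1}$ vanishes.

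Our first result replaces the logarithmic error in \eqref{eq:GR} by an explicit term, and the power $\ell_1^4$ by an exponential. It holds for every simple small eigenvalue and needs no lower bound on any length.

\begin{thm}\label{thm:FN}
Suppose that $\ell_j\le\bar L$ for all $j$, and let $\la\in(0,\frac14]$ be a simple eigenvalue of $-\Delta_g$. There is a constant $C=C(\gamma,\bar L)$ such that
\begin{equation}\label{eq:euler}
\Big|\sum_j\ell_j\pd{\la}{\ell_j}-\la+2\la^2\log\la\Big|\le C\la^2
\end{equation}
and, for every $j$,
\begin{equation}\label{eq:single}
\Big|\pd\la{\ell_j}\Big|\le C\frac{\la^2}{\ell_j^2},\qquad\qquad
\Big|\pd\la{\psi_j}\Big|\le C\la^2e^{-2\pi^2/\ell_j}.
\end{equation}
\end{thm}

To compare with graphs, we fix a set $\cS$ of indices and assume that
\begin{equation}\label{ass}
\ell_j\le\bar L\ \text{ for all }j,\qquad \ell_j\ge\hat\de>0\ \text{ for }j\notin\cS .
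\end{equation}
Let $M_v$, $v\in V$, be the $n+1$ components of $M\setminus\bigcup_{j\in\cS}\si^j$, and let $A_v=2\pi|\chi(M_v)|$ be their areas. For $j\in\cS$ let $v_j^\pm$ label the components on the two sides of $\si^j$, which may coincide. For $a,b\in\R^V$ set
\[
D_ja=a(v_j^+)-a(v_j^-),\qquad Q(a,b)=\frac1\pi\sum_{j\in\cS}\ell_j\,D_ja\,D_jb,\qquad \langle a,b\rangle=\sum_vA_va(v)b(v).
\]
We write $0=\mu_0<\mu_1\le\dots\le\mu_n$ for the eigenvalues of $Q$ with respect to $\langle\cdot,\cdot\rangle$.

\begin{thm}\label{thm:graph}
Assume \eqref{ass}. There are constants $C,c>0$, depending only on $\gamma,\bar L,\hat\de$, such that $\la_{n+1}\ge c$ and
\begin{equation}\label{eq:C0}
\big|\la_k-\mu_k+2\mu_k^2\log\mu_k\big|\le C\mu_k^2\qquad\text{for }1\le k\le n.
\end{equation}
Suppose in addition that, for some $k$ and some $\de\in(0,1]$, we have $\mu_k\le c\de$ and
\begin{equation}\label{gap}
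|\mu_i-\mu_k|\ge\de\mu_k\qquad\text{for all }i\ne k .
\end{equation}
Then $\la_k$ is simple, and for every $j$
\begin{equation}\label{eq:C1}
\Big|\ell_j\pd{}{\ell_j}\big(\la_k-\mu_k+2\mu_k^2\log\mu_k\big)\Big|\le C\mu_k^2/\de .
\end{equation}
\end{thm}

If $\cS$ contains all indices then $\hat\de$ plays no role, and by Bers' theorem \cite[Chapter 5]{Buser} we can choose $\cE$ with $\bar L=\bar L(\gamma)$. Thus \eqref{eq:C0} holds on \emph{every} closed hyperbolic surface, for all $k\le2\gamma-3$, with a constant depending only on the genus. The geodesics may collapse at unrelated rates, the eigenvalues may be multiple, and the error is controlled by $\mu_k$ itself and not by the longest collapsing geodesic.

The term of order $\mu_k^2$ depends on the limit surface. Consider a sequence of metrics satisfying \eqref{ass} for which
\begin{equation}\label{seq}
\ell_j\to0\ \text{ for }j\in\cS,\qquad (\ell_j,\psi_j)\text{ converges for }j\notin\cS .
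\end{equation}
Each $M_v$ then converges to a finite area surface $X_v$, whose cusps correspond to the boundary components of $M_v$. For cusps $p,q$ of $X_v$, let $\beta_{pq}$ be the constant term in the Laurent expansion at $s=1$ of the scattering coefficient $\phi_{pq}(s)$ of $X_v$; see Section~\ref{sec:Eis}.

\begin{thm}\label{thm:const}
Consider a sequence as in \eqref{seq} along which \eqref{gap} holds for fixed $k$ and $\de$. Let $b$ be a unit eigenvector for $\mu_k$. If the cusp $p$ of $X_v$ comes from a geodesic $\si^j$ with $M_{v'}$ on its other side, set $F_p=\frac{\ell_j}{\pi\mu_k}(b(v')-b(v))$. Then
\[
\frac1{\la_k}=\frac1{\mu_k}+2\sum_{j\in\cS}\frac{\ell_j(D_jb)^2}{\pi\mu_k}\log(2\ell_j)-1+\sum_v\ \sum_{p,q\text{ cusps of }X_v}\beta_{pq}F_pF_q+o(1).
\]
\end{thm}

The hypotheses of \cite{GR} imply \eqref{ass} with $\cS=\{1\}$. In that case we obtain both unknown coefficients in \eqref{eq:exp}; in particular $f_{2,1}$ never vanishes.

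\begin{cor}\label{cor:one}
Let $\si^1$ be separating and assume \eqref{ass} with $\cS=\{1\}$. There are $\ell_0,C>0$, depending only on $\gamma,\bar L,\hat\de$, such that for $\ell_1\le\ell_0$
\[
\Big|\pd{\la_1}{\ell_1}-\frac{\la_1}{\ell_1}+2C_{top}^2\ell_1\log\ell_1\Big|\le C\ell_1,\qquad
\Big|\pd{\la_1}{\psi_1}\Big|\le C\ell_1^2e^{-2\pi^2/\ell_1},
\]
and the last estimate in \eqref{eq:GR} holds. Along any sequence as in \eqref{seq}, the expansion \eqref{eq:exp} holds with
\[
f_{2,1}=-2C_{top}^2,\qquad f_{2,0}=(1-2\log2)\,C_{top}^2-\frac{C_{top}}\pi(\beta^++\beta^-),
\]
where $\beta^\pm$ are the constants $\beta_{pp}$ of the two once-punctured limit surfaces.
\end{cor}

Finally, we find the leading term of the twist derivative when all pants curves are short. The \emph{seams} of a pair of pants are the three shortest arcs joining distinct boundary components. On each side of $\si^j$ we mark one of the two seams that end there, and we take $\psi_j$ to be the angle between the feet of the marked seams. Let $P$ be the pair of pants on the side $\pm$ of $\si^j$. Let $\si'$ be the boundary component of $P$ at the far end of the marked seam, and let $\si''$ be the third one. For an eigenfunction $u$ and the outer normal $\nu$ of $P$, set
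\[
d_j^\pm=\int_{\si'}\partial_\nu u-\int_{\si''}\partial_\nu u .
\]

\begin{thm}\label{thm:twist}
For every $\eps>0$ there is $\ell_*=\ell_*(\eps,\gamma)>0$ with the following property. Suppose that all $\ell_j\le\ell_*$, and that $\la=\la_k$ is simple for some $1\le k\le2\gamma-3$, with $L^2$-normalised eigenfunction $u$. Then for every $j$
\[
\Big|e^{2\pi^2/\ell_j}\pd\la{\psi_j}-\frac{64}\pi\,d_j^+d_j^-\sin\psi_j\Big|\le\eps\la^2 .
\]
\end{thm}

\begin{cor}\label{cor:sharp}
In the setting of Corollary~\ref{cor:one} one can choose $\cE$, the lengths $\ell_j$ for $j\ge2$, and $c>0$ so that the following holds for all small $\ell_1$.
\begin{itemize}
\item[(i)] For any $\gamma^\pm\ge1$, there are two metrics with the same length coordinates whose first eigenvalues differ by at least $c\ell_1^2$. Hence no function of the length coordinates approximates $\la_1$ with an error of smaller order than that in \eqref{eq:C0}.
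\item[(ii)] If $\gamma^\pm\ge2$, then $|\partial\la_1/\partial\psi_1|\ge c\ell_1^2e^{-2\pi^2/\ell_1}$ at $\psi_1=\pi/2$.
\end{itemize}
\end{cor}

The closest work after \cite{GR} that we know of is the thesis of Chaudhary \cite{Chaudhary}. It treats several collapsing geodesics, and proves local energy estimates for the eigenfunctions and estimates for the derivatives of the eigenvalues. We have not had access to its full text. We therefore claim no priority for the first bound in \eqref{eq:single} or for the energy bounds that follow from Lemma~\ref{lem:ef}, which may overlap with it; for $\la_1$, energy bounds of this kind are in \cite[Lemma 3.1]{GR}. Recent applications of the graph model \cite{EJT,Mukherjee} use only its leading term. Bounds with good dependence on the genus, as in \cite{GLN}, address a different question, and we do not track that dependence.

The proof in \cite{GR} rests on holomorphic quadratic differentials. We instead show that the Green operator of the surface is within bounded distance, in operator norm, of an explicit operator of finite rank. The latter is built from functions that are harmonic on the collars and constant elsewhere. These are the familiar test functions for upper bounds; compare \cite{CC,Burger90} and the introduction of \cite{GR}. Eisenstein series are known to arise in pinching limits \cite{OW,Schulze}, and exponentially small collar effects are known for period matrices \cite{BMMS}.

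Section~\ref{sec:back} contains the background on collars, graphs and Eisenstein series. In Section~\ref{sec:main} we state the properties of the Green operator and of the eigenfunctions that we need, and deduce the main results. These properties are proved in Section~\ref{sec:ef}, which does not use the later parts of Section~\ref{sec:main}.

\section{Background material}\label{sec:back}

We assume \eqref{ass} throughout. Unless stated otherwise, constants depend only on $\gamma$, $\bar L$ and $\hat\de$, and they do not depend on $\hat\de$ if $\cS$ contains all indices. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(M,g)$, and $|a|^2=\langle a,a\rangle$.

\subsection{Hyperbolic surfaces and collars}

By the collar lemma \cite[Theorem 4.1.1]{Buser}, the sets on which $\sinh(\operatorname{dist}(\cdot,\si^j))\sinh(\ell_j/2)<1$ are disjoint embedded cylinders. On such a cylinder write $\ell=\ell_j$, and let $x$ be $\ell$ times the hyperbolic sine of the signed distance to $\si^j$. Then $|x|<\ell/\sinh(\ell/2)$ and
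\begin{equation}\label{eq:metric}
g=\frac{dx^2}{R}+R\,dt^2,\qquad R=x^2+\ell^2,\qquad dv_g=dx\,dt,\qquad t\in\R/\mathbb Z .
\end{equation}
For $\ell=0$ and $x>0$ this is a cusp, with height function $1/x$. Fix $\ka\in(0,\frac12]$ with $3\ka\le(\bar L+1)/\sinh\frac{\bar L+1}2$. Let $Z_j=\{|x|\le\ka\}$, with the part $x>0$ lying in $M_{v_j^+}$. For a function $\varphi$ on $Z_j$ put
\[
\varphi_0(x)=\int_0^1\varphi(x,t)\,dt,\qquad[\varphi]_j=\varphi_0(\ka)-\varphi_0(-\ka).
\]

We need the standard fact that truncated pairs of pants vary smoothly up to length zero.

\begin{lemma}\label{lem:pants}
Remove the three sets $\{x<\ka\}$ from the pair of pants with boundary lengths $(\ell_1,\ell_2,\ell_3)\in[0,\bar L]^3$, where length $0$ means a cusp. The resulting surfaces are given by a smooth family of metrics on a fixed compact surface. Near each boundary component the coordinates $(x,t)$, with $t=0$ on a seam, are independent of the parameters.
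\end{lemma}

\begin{proof}
The pair of pants is the double of a right-angled hexagon, possibly with ideal vertices. In the hyperboloid model, the inner unit normals $n_1,n_2,n_3$ of its seams satisfy $n_1\cdot n_2=-\cosh(\ell_3/2)$, and cyclically. Their Gram matrix has determinant
\[
1-\sum\cosh^2(\ell_i/2)-2\prod\cosh(\ell_i/2)<0 .
\]
So the normals can be chosen to depend smoothly on $(\ell_1,\ell_2,\ell_3)\in\R^3$. In the third collar, the point $z$ with coordinates $(x,t)$ satisfies
\[
z\cdot n_1=\sqrt{x^2+\ell_3^2}\ \frac{\sinh(\ell_3t)}{\ell_3},\qquad
z\cdot n_2=\sqrt{x^2+\ell_3^2}\ \frac{\sinh(\ell_3(\frac12-t))}{\ell_3}.
\]
For $x>0$ the pairs on both sides are local coordinates, and they are smooth in the parameters, also at $\ell_3=0$. Hence the truncated surfaces form a proper smooth family over a cube, trivialised near the boundary by $(x,t)$. Extend the corresponding lift of the radial vector field of the cube by a partition of unity. Its flow trivialises the whole family.
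\end{proof}

Gluing these surfaces to the cylinders $Z_j$ realises the Fenchel--Nielsen coordinates by a smooth family of metrics. We call
\[
K_v=M_v\setminus\bigcup_{j\in\cS}\{|x|<\ka\}
\]
the \emph{core} of $M_v$. The cores are connected and range over finitely many compact families. Therefore the Poincar\'e and trace inequalities hold on them with uniform constants, and $\partial g/\partial\ell_j$ is uniformly bounded on them. Their areas are constant, since each half of $Z_j$ has area $\ka$.

On $Z_j$ we use the following quantities, and drop the index $j$ when no confusion can arise:
\[
r=\int_{-\ka}^\ka\frac{dx}R,\qquad h(x)=\frac1r\int_0^x\frac{dy}{y^2+\ell^2},\qquad \eta=\tfrac12-|h|,\qquad\vartheta=\int_{-\ka}^\ka\big(\tfrac14-h^2\big)\,dx .
\]
The function $h$ is odd and harmonic, with $h(\pm\ka)=\pm\frac12$. Since $r=\frac2\ell\arctan\frac\ka\ell$,
\begin{equation}\label{eq:r}
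C^{-1}\le\ell r\le\pi,\qquad r=\frac\pi\ell-\frac2\ka+O(\ell^2),\qquad\frac1r=\frac\ell\pi+\frac{2\ell^2}{\pi^2\ka}+O(\ell^3).
\end{equation}
From $\eta(x)=r^{-1}\int_{|x|}^\ka(y^2+\ell^2)^{-1}dy$ we get
\begin{equation}\label{eq:eta}
0\le\eta\le\frac{C\ell}{|x|+\ell},\qquad\int\eta\,dx=\frac1r\log\Big(1+\frac{\ka^2}{\ell^2}\Big),\qquad\int\eta^2dx\le C\ell .
\end{equation}
As $\ell\to0$, dominated convergence gives $\ell^{-1}\int\eta^2\to2\pi^{-2}\int_0^\infty\operatorname{arccot}^2y\,dy=\frac2\pi\log2$. Since $\frac14-h^2=\eta-\eta^2$, it follows that
\begin{equation}\label{eq:theta}
\frac{\pi\vartheta}\ell=-2\log\ell+O(1)\ \text{ on }(0,\bar L],\qquad\frac{\pi\vartheta}\ell=2\log\frac\ka{2\ell}+o(1)\ \text{ as }\ell\to0 .
\end{equation}

\subsection{Weighted graphs}

The next lemma is the elementary fact that no wire of an electrical network carries more than the total current supplied.

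\begin{lemma}\label{lem:current}
If $Q(a,b)=\sum_vf(v)b(v)$ for all $b\in\R^V$, then $\frac{\ell_j}\pi|D_ja|\le\sum_v|f(v)|$ for every $j\in\cS$.
\end{lemma}

\begin{proof}
We may assume $D_ja\neq0$. Let $b$ be the indicator function of $\{a>y\}$, with $y$ strictly between $a(v_j^-)$ and $a(v_j^+)$. Every term of $Q(a,b)$ is non-negative, and the $j$-th term equals $\frac{\ell_j}\pi|D_ja|$.
\end{proof}

Let $b^1,\dots,b^n$ be orthonormal eigenvectors for $\mu_1,\dots,\mu_n$, and note that $\mu_n\le C$. The vectors $\xi^i\in\R^{\cS}$ with entries
\[
\xi^i_j=\sqrt{\ell_j/(\pi\mu_i)}\;D_jb^i
\]
are orthonormal. We have $|D_jb^i|\le C$, and Lemma~\ref{lem:current} gives $\ell_j|D_jb^i|\le C\mu_i$. Hence
\begin{equation}\label{eq:local}
(\xi_j^i)^2\le C\min\Big(\frac{\ell_j}{\mu_i},\frac{\mu_i}{\ell_j}\Big),\qquad\text{so that}\qquad\Big|\xi^i_j\log\frac{\ell_j}{\mu_i}\Big|\le C .
\end{equation}
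In other words, the energy of $b^i$ is concentrated on geodesics of length comparable to $\mu_i$. This is why the logarithmic term in \eqref{eq:C0} depends on $\mu_k$ alone.

For $a\in\R^V$ define $Ia\in H^1(M)$ by
\[
Ia=a(v)\ \text{ on }K_v,\qquad Ia=\tfrac12\big(a(v_j^+)+a(v_j^-)\big)+h_j\,D_ja\ \text{ on }Z_j,\ j\in\cS .
\]
Since $h_j$ is odd and $Rh_j'=1/r_j$, direct integration gives, for $\varphi\in H^1(M)$,
\begin{equation}\label{eq:I}
(Ia,Ib)=\langle a,b\rangle-\sum_{j\in\cS}\vartheta_jD_ja\,D_jb,\qquad(dIa,d\varphi)=\sum_{j\in\cS}\frac{D_ja}{r_j}[\varphi]_j .
\end{equation}
In particular $\int_MIa=\langle a,1\rangle$, and
\begin{equation}\label{eq:Ibounds}
C^{-1}|a|\le\|Ia\|\le|a|,\qquad\|dIa\|^2\le CQ(a,a).
\end{equation}

\subsection{Eisenstein series}\label{sec:Eis}

Let $X$ be a connected hyperbolic surface of finite area $A$ with cusps. In the cusp $p$ let $x_p$ be the coordinate from \eqref{eq:metric}. We use the following facts from \cite[Chapters 3 and 6]{Iwaniec}. The Eisenstein series $E_q(\cdot,s)$ of the cusp $q$ solves $\Delta E_q=s(s-1)E_q$. In the cusp $p$ it equals $\de_{pq}x_p^{-s}+\phi_{qp}(s)x_p^{s-1}$, up to exponentially decaying terms with mean zero on horocycles. At $s=1$,
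\[
E_q=\frac1{A(s-1)}+G_q+O(s-1),\qquad\phi_{qp}(s)=\frac1{A(s-1)}+\beta_{qp}+O(s-1).
\]
Thus $\Delta G_q=1/A$, and in the cusp $p$, up to terms of the same kind,
\begin{equation}\label{eq:G}
G_q=\frac{\de_{pq}}{x_p}+\frac{\log x_p}A+\beta_{qp}.
\end{equation}
Let $X^y$ be $X$ with the sets $\{x_p<y\}$ removed. The divergence theorem gives
\[
\int_{X^y}E_q=\frac{y^{1-s}}{s-1}-\frac{y^s}s\sum_p\phi_{qp}(s).
\]
Taking constant terms at $s=1$ yields $\int_{X^y}G_q=-\log y+o(1)$ as $y\to0$. Let $H_q=1/x_q-1/\ka$ on $\{x_q<\ka\}$ and $H_q=0$ elsewhere. Then
\begin{equation}\label{eq:intG}
\int_X(G_q-H_q)=1-\log\ka .
\end{equation}

\section{Proofs of the main results}\label{sec:main}

\subsection{Properties of the Green operator and the eigenfunctions}\label{sec:props}

Let $\cG$ be the inverse of $-\Delta_g$ on the space $L^2_0$ of functions with mean zero. For $f\in L^2_0$ let $a_f\in\R^V$ be the solution of
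\begin{equation}\label{eq:af}
Q(a_f,b)=(f,Ib)\ \text{ for all }b\in\R^V,\qquad\langle a_f,1\rangle=0 .
\end{equation}
With $\Phi_i=\mu_i^{-1/2}Ib^i\in L^2_0$ we have
\begin{equation}\label{eq:rank}
a_f=\sum_{i=1}^n(f,\Phi_i)\,\mu_i^{-1/2}b^i,\qquad Ia_f=\sum_{i=1}^n(f,\Phi_i)\,\Phi_i .
\end{equation}
The following three statements are proved in Section~\ref{sec:ef}.

\begin{prop}\label{prop:green}
For all $f\in L^2_0$ and $j\in\cS$ we have $\|\cG f-Ia_f\|_{H^1}\le C\|f\|$ and $\ell_j|D_ja_f|\le C\|f\|$.
\end{prop}

For a real eigenfunction $u$ with $\|u\|=1$ and eigenvalue $\la\in(0,\frac14]$, we always write
\[
a=a_{\la u},\qquad w=u-Ia,\qquad\zeta_j=\sqrt{\ell_j/\pi}\;D_ja .
\]

\begin{lemma}\label{lem:ef}
We have $\|w\|_{H^1}\le C\la$ and $|a|\le C$. Moreover, for $j\in\cS$,
\begin{equation}\label{eq:zeta}
\ell_j|D_ja|\le C\la,\qquad\zeta_j^2\le C\min\Big(\ell_j,\frac{\la^2}{\ell_j}\Big),\qquad\sum_{j\in\cS}\zeta_j^2=\la+O(\la^2).
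\end{equation}
On $Z_j$ the function $N=Rw_0'$ satisfies $N'=-\la u_0$ and $|N|\le C\la(|x|+\ell_j)^{1/2}$. If $\nu$ points towards $x>0$, then
\begin{equation}\label{eq:flux}
\int_{\si^j}\partial_\nu u=\frac{\ell_j}\pi D_ja+O\big(\la\sqrt{\ell_j}\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:limit}
Along a sequence as in \eqref{seq}, let $u$ be normalised eigenfunctions with eigenvalues $0<\la\to0$. After passing to a subsequence, $a\to a^\infty$, and the outward flux of $u/\la$ through each boundary component $p$ of each $M_v$ converges to a number $F_p$. We have $\sum_pF_p=-A_va^\infty(v)$, the sum being over the cusps of $X_v$. There are constants $c_v$ such that, locally uniformly on $X_v$,
\[
\frac{u-a(v)}\la\to U=\sum_qF_qG_q+c_v,\qquad\frac w\la\to W=\sum_qF_q(G_q-H_q)+c_v .
\]
\end{lemma}

\subsection{Characterisation of the Fenchel--Nielsen derivatives}

In this subsection $\la\in(0,\frac14]$ is simple. We use the standard first variation formula. Along a smooth family of metrics, the derivative of $\la$ equals the derivative of $\int_M(|du|_g^2-\la u^2)\,dv_g$, with $u$ and $\la$ held fixed.

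\begin{prop}\label{prop:length}
We have $\ell_j\,\partial\la/\partial\ell_j=O(\la^2)$ for $j\notin\cS$, and
\[
\ell_j\pd\la{\ell_j}=\zeta_j^2\,(1-2\la\log\la)+O(\la^2)\qquad\text{for }j\in\cS .
\]
\end{prop}

\begin{proof}
Let $\dot g=\partial g/\partial\ell_j$. The contribution of a core to $\partial\la/\partial\ell_j$ is
\[
\int_{K_v}\Big(-\dot g(\nabla u,\nabla u)+\tfrac12\operatorname{tr}_g\dot g\,\big(|du|^2-\la u^2\big)\Big)\,dv_g .
\]
On $K_v$ we have $u=a(v)+w$. Also $\int_{K_v}\operatorname{tr}_g\dot g=0$, because the area of $K_v$ is constant. So this contribution is $O(\la^2)$ by Lemma~\ref{lem:ef}, which settles the case $j\notin\cS$.

Let $j\in\cS$. The only other contribution comes from $Z_j$. Put $D=D_ja$ and $J=D/r$, so that $J=O(\la)$. By \eqref{eq:metric},
\[
\ell\pd\la\ell=2\ell^2\int_{Z_j}\Big(u_x^2-\frac{u_t^2}{R^2}\Big)dx\,dt+O(\la^2).
\]
Here $u_x=J/R+w_x$ and $u_t=w_t$. Since $\ell^2\le R$, the terms quadratic in $w$ contribute at most $2\|dw\|^2=O(\la^2)$. Therefore
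\[
\ell\pd\la\ell=\int_{-\ka}^\ka\frac{2\ell^2}{R^2}\,\big(J^2+2JN\big)\,dx+O(\la^2).
\]
We insert $2\ell^2/R^2=1/R+(x/R)'$, integrate by parts and use $N'=-\la u_0$. This gives
\[
\ell\pd\la\ell=J^2r+2J[w]_j+\Big[\frac xR\,(J^2+2JN)\Big]_{-\ka}^\ka+2J\la\int_{-\ka}^\ka\frac{xu_0}R\,dx+O(\la^2).
\]
The second and third terms are $O(\la^2)$ by the trace inequality and Lemma~\ref{lem:ef}. The first is $\zeta_j^2(1+O(\ell))=\zeta_j^2+O(\la^2)$ by \eqref{eq:r} and \eqref{eq:zeta}.

In the last integral, the constant part of $Ia$ drops out by parity. By \eqref{eq:eta} and the Cauchy--Schwarz inequality,
\[
\int\frac{xh}R=\int\frac{|x|(\frac12-\eta)}R=-\log\ell+O(1),\qquad\Big|\int\frac{xw_0}R\Big|\le\sqrt r\,\|w\|\le C\la\sqrt r .
\]
Now $JD=\zeta_j^2(1+O(\ell))$, $\zeta_j^2\le C\la$ and $|J|\sqrt r\le C$. So the fourth term equals $-2\la\zeta_j^2\log\ell+O(\la^2)$. Finally, \eqref{eq:zeta} gives $\zeta_j^2|\log(\ell/\la)|\le C\la$, which allows us to replace $\log\ell$ by $\log\la$.
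\end{proof}

For the twist derivative we use the conformal coordinates $s=2\pi rh(x)$ and $\theta=2\pi t$ on $Z_j$. Thus $|s|\le T:=\pi r$ and $g=\rho^2(ds^2+d\theta^2)$ with $\rho^2=R/4\pi^2$. The marked seams lie at $\theta=0$ on the side $s<0$ and at $\theta=\psi_j$ on the side $s>0$. Write $u=\sum_mu_m(s)e^{im\theta}$.

\begin{prop}\label{prop:twist}
For $j\in\cS$ there are real numbers $\eps_m$ with $|\eps_m|\le2\la$ such that
\begin{equation}\label{eq:twist}
\pd\la{\psi_j}=-8\pi\sum_{m\ge1}\frac{m^2(1+\eps_m)}{\sinh(2mT)}\,\Ima\big(u_m(T)\,\overline{u_m(-T)}\big).
\end{equation}
Moreover $\sum_{m\ge1}|u_m(\pm T)|^2\le C\la^2$.
\end{prop}

\begin{proof}
Choose $\chi_0\in C_c^\infty(-\ka,\ka)$ with integral $1$. Replacing $dt$ by $dt+\frac\eps{2\pi}\chi_0(x)\,dx$ in \eqref{eq:metric} increases $\psi_j$ by $\eps$ and preserves the area form. Hence
\[
\pd\la{\psi_j}=-\frac1\pi\int_{Z_j}\chi_0Ru_xu_t\,dx\,dt=-8\pi\int\chi_0\sum_{m\ge1}m\Ima(u_m'\overline{u_m})\,dx,
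\]
where the prime now denotes $d/ds$. Each $u_m$ solves the real equation $u_m''=(m^2-\la\rho^2)u_m$, so $\Ima(u_m'\overline{u_m})$ is constant.

Let $y$ be the solution with $y(-T)=0$ and $y'(-T)=1$. Then $u_m=u_m'(-T)\,y+u_m(-T)\,\tilde y$ for a real solution $\tilde y$, and so
\[
\Ima\big(u_m(T)\overline{u_m(-T)}\big)=y(T)\Ima(u_m'\overline{u_m}).
\]
With $Y(s)=\sinh(m(s+T))/m$ we have
\[
y(s)=Y(s)-\la\int_{-T}^s\frac{\sinh m(s-\tilde s)}m\,\rho^2(\tilde s)\,y(\tilde s)\,d\tilde s .
\]
We use $2\sinh\alpha\sinh\alpha'\le\sinh(\alpha+\alpha')$ for $\alpha,\alpha'\ge0$, together with $\int\rho^2ds=\ka/\pi\le1$. These give $|y/Y-1|\le\frac\la2\sup|y/Y|$. Hence $\sup|y/Y|\le2$ and $|y/Y-1|\le\la$, which proves \eqref{eq:twist}.

The last claim follows from the trace inequality for $w$, since $Ia$ is constant on each component of $\partial Z_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FN}}

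Let $\cS$ contain all indices. Summing Proposition~\ref{prop:length} over $j$ and using \eqref{eq:zeta} gives \eqref{eq:euler}. The same proposition and the bound $\zeta_j^2\le C\la^2/\ell_j$ give the first estimate in \eqref{eq:single}.

By \eqref{eq:r} we have $T\ge C^{-1}$ and $2T=2\pi^2/\ell_j+O(1)$. So $m^2/\sinh(2mT)\le Ce^{-2\pi^2/\ell_j}$ for all $m\ge1$. The second estimate now follows from Proposition~\ref{prop:twist} and the Cauchy--Schwarz inequality.\qed

\subsection{Proof of Theorem~\ref{thm:graph}}

Set $\tau(\mu)=\mu^{-1}+2\log\mu$, and let $B$ be the Gram matrix of the $\Phi_i$. By \eqref{eq:I}, \eqref{eq:theta}, \eqref{eq:local} and the orthonormality of the $\xi^i$,
\begin{equation}\label{eq:B}
B_{il}=\frac{\de_{il}}{\mu_i}-\sum_j\frac{\pi\vartheta_j}{\ell_j}\xi^i_j\xi^l_j
=\frac{\de_{il}}{\mu_i}+2\sum_j\Big(\log\mu_i+\log\frac{\ell_j}{\mu_i}\Big)\xi^i_j\xi^l_j+O(1)
=\de_{il}\,\tau(\mu_i)+O(1).
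\end{equation}
By \eqref{eq:rank}, the non-zero eigenvalues of the operator $f\mapsto Ia_f$ are those of $B$. By Proposition~\ref{prop:green}, this operator differs from $\cG$ by $O(1)$ in norm. On $(0,C]$, the function $\tau$ differs by $O(1)$ from the non-increasing function $\tau(\min(\mu,\frac12))$. The min-max principle therefore gives
\begin{equation}\label{eq:inv}
\Big|\frac1{\la_k}-\tau(\mu_k)\Big|\le C\quad(1\le k\le n),\qquad\frac1{\la_{n+1}}\le C .
\end{equation}
For small $\mu_k$, inverting this yields \eqref{eq:C0}. For the remaining values, \eqref{eq:C0} follows from $\la_k\le C\mu_k\le C$, which is a consequence of \eqref{eq:Ibounds} and min-max.

Now assume \eqref{gap} and $\mu_k\le c\de$, with $c$ small. Write $\la=\la_k$ and $\mu=\mu_k$, and note that these are comparable. We claim that
\begin{equation}\label{eq:sep}
\Big|\frac1\la-\tau(\mu_i)\Big|\ge\frac\de{8\min(\mu_i,\mu)}\qquad\text{for }1\le i\le n,\ i\ne k .
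\end{equation}
On $(0,\frac14]$ we have $-\tau'(y)\ge\frac12y^{-2}$. So if $\mu_i\le\frac14$, then
\[
|\tau(\mu_i)-\tau(\mu)|\ge\tfrac12|\mu_i^{-1}-\mu^{-1}|\ge\frac\de{4\min(\mu_i,\mu)} .
\]
If $\mu_i>\frac14$, the outer inequality holds because $\tau(\mu_i)\le C$. In both cases \eqref{eq:inv} gives \eqref{eq:sep} when $c$ is small. It follows from \eqref{eq:inv} and \eqref{eq:sep} that $\la$ is simple.

Let $u$ be the normalised eigenfunction and put $\alpha_i=\la(u,\Phi_i)$. Then
\[
a=\sum_i\alpha_i\mu_i^{-1/2}b^i,\qquad\zeta=\sum_i\alpha_i\xi^i,\qquad\sum_i\alpha_i^2=\la+O(\la^2).
\]
Since $u=\sum_l\alpha_l\Phi_l+w$ and $\|\Phi_i\|\le\mu_i^{-1/2}$, we have $\alpha_i/\la=\sum_lB_{il}\alpha_l+O(\la\mu_i^{-1/2})$. By \eqref{eq:B} and \eqref{eq:sep}, for $i\ne k$,
\[
|\alpha_i|\le\frac C\de\min(\mu_i,\mu)\big(\la^{1/2}+\la\mu_i^{-1/2}\big)\le\frac{C\la}\de\min(\mu_i,\mu)^{1/2}.
\]
After replacing $u$ by $-u$ if necessary, we conclude that
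\begin{equation}\label{eq:close}
\alpha_k=\sqrt\la\,\big(1+O(\la/\de)\big),\qquad\zeta=\alpha_k\xi^k+O(\la^{3/2}/\de),\qquad a=\alpha_k\mu^{-1/2}b^k+O(\la/\de).
\end{equation}
For $j\in\cS$, Proposition~\ref{prop:length} and \eqref{eq:C0} now give
\[
\ell_j\pd\la{\ell_j}=(\xi_j^k)^2\,\la\,(1-2\la\log\la)+O(\mu^2/\de)=(\xi^k_j)^2\,\mu\,(1-4\mu\log\mu)+O(\mu^2/\de).
\]
Since $\ell_j\,\partial\mu/\partial\ell_j=\mu(\xi_j^k)^2$, this is \eqref{eq:C1}. For $j\notin\cS$, the number $\mu$ does not depend on $\ell_j$, and \eqref{eq:C1} is part of Proposition~\ref{prop:length}.\qed

\subsection{Proofs of Theorem~\ref{thm:const} and Corollary~\ref{cor:one}}

Write $\la,\mu,b,\xi$ for $\la_k,\mu_k,b^k,\xi^k$. In this subsection constants may depend on $\de$. It suffices to show that every subsequence has a further subsequence along which the formula holds. So we may assume that $b$ converges and that the conclusions of Lemma~\ref{lem:limit} hold.

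We have $\la/\mu\to1$. By \eqref{eq:close}, $a-b\to0$ and
\[
\frac{\ell_j}{\pi\la}D_ja-\frac{\ell_j}{\pi\mu}D_jb\to0 .
\]
Together with \eqref{eq:flux}, this shows that the numbers $F_p$ of the theorem converge to those of Lemma~\ref{lem:limit}. We use the letters $b$ and $F_p$ for the limits as well.

We first evaluate $Q(a,b)=\la(u,Ib)$. The left side is $\mu\langle a,b\rangle$, and $\langle a,b\rangle=\alpha_k/\sqrt\mu\to1$. Insert $u=Ia+w$ and \eqref{eq:I} on the right, and divide by $\la\mu\langle a,b\rangle$. This gives
\[
\frac1\la=\frac1\mu-\sum_j\frac{\pi\vartheta_j}{\ell_j}\,\xi_j\frac{\zeta_j}{\alpha_k}+\frac{(w,Ib)}{\mu\langle a,b\rangle}.
\]
We have $\zeta_j/\alpha_k=\xi_j+O(\mu)$, and $|\xi_j|\vartheta_j/\ell_j\le C|\log\mu|$ by \eqref{eq:local}. So by \eqref{eq:theta} the middle term, with its sign, is $2\sum_j\xi_j^2\log(2\ell_j)-2\log\ka+o(1)$.

The functions $w/\la$ are bounded in $L^2$, the functions $Ib$ are uniformly bounded, and the sets $\{|x|<y\}$ have area $O(y)$. Hence the last term converges to $\sum_vb(v)\int_{X_v}W$. By \eqref{eq:intG},
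\[
\int_{X_v}W=-A_vb(v)(1-\log\ka)+A_vc_v .
\]
Since $|b|=1$, we obtain
\begin{equation}\label{eq:first}
\frac1\la=\frac1\mu+2\sum_j\xi_j^2\log(2\ell_j)-1-\log\ka+\sum_vA_vb(v)c_v+o(1).
\end{equation}

To determine the last sum we use $(du,dIb)=\la(u,Ib)=Q(a,b)$. By \eqref{eq:I} this reads
\[
\sum_j\Big(\frac1{r_j}-\frac{\ell_j}\pi\Big)D_ja\,D_jb+\sum_j\frac{D_jb}{r_j}[w]_j=0 .
\]
We divide by $\la\mu$ and pass to the limit using \eqref{eq:r}. Each $j$ gives rise to two cusps, with $F_p=\mp\lim\frac{\ell_j}{\pi\mu}D_jb$ on the side $\pm$. If $W_p$ denotes the mean of $W$ over $\{x_p=\ka\}$, we find
\[
\sum_pF_p\Big(\frac{F_p}\ka-W_p\Big)=0 .
\]
For a cusp $p$ of $X_v$, \eqref{eq:G} gives $W_p-F_p/\ka=-b(v)\log\ka+\sum_q\beta_{qp}F_q+c_v$. Since the $F_p$ of $X_v$ add up to $-A_vb(v)$, it follows that
\[
\sum_vA_vb(v)c_v=\log\ka+\sum_v\sum_{p,q}\beta_{pq}F_pF_q .
\]
Inserting this into \eqref{eq:first} proves Theorem~\ref{thm:const}.\qed

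\medskip
In Corollary~\ref{cor:one} we have $n=1$ and $\mu_1=\frac{\ell_1}\pi\big(\frac1{A^+}+\frac1{A^-}\big)=C_{top}\ell_1$, where $A^\pm=\Area(M^\pm)$. Also \eqref{gap} holds with $\de=1$. So for small $\ell_1$, Theorem~\ref{thm:graph} shows that $\la_1$ is simple and equals $C_{top}\ell_1+O(\ell_1^2|\log\ell_1|)$. The estimates on the derivatives then follow from Theorem~\ref{thm:FN}, because $\ell_j\ge\hat\de$ for $j\ge2$.

Next, $\ell_1(D_1b)^2=\pi\mu_1$, so that $F_p^2=1/(\pi C_{top})$ for both cusps. Theorem~\ref{thm:const} becomes
\[
\frac1{\la_1}=\frac1{C_{top}\ell_1}+2\log(2\ell_1)-1+\frac{\beta^++\beta^-}{\pi C_{top}}+o(1).
\]
Inverting gives the stated values of $f_{2,1}$ and $f_{2,0}$.\qed

\subsection{Proofs of Theorem~\ref{thm:twist} and Corollary~\ref{cor:sharp}}

Let $\cS$ contain all indices and take $\bar L=1$. It suffices to prove that the left side in Theorem~\ref{thm:twist} is $o(\la^2)$ along any sequence with $\max_j\ell_j\to0$ to which the conclusions of Lemma~\ref{lem:limit} apply. Note that $\la\le C\mu_k\to0$, and that each $X_v$ is a thrice-punctured sphere.

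Consider the cusp on one side of $\si^j$. Let $\omega$ be its canonical holomorphic coordinate, with $|\omega|=e^{-2\pi/x}$ and $\omega>0$ on the marked seam. The modular function $\Lambda=16\omega+O(\omega^2)$ identifies $X_v$ with $\mathbb C\setminus\{0,1\}$, and maps the marked seam to $(0,1)$. In the coordinate $z=(2-\Lambda)/\Lambda$, our cusp is at $\infty$, and the cusps coming from $\si'$ and $\si''$ are at $1$ and $-1$. We have $1/z=8\omega+O(\omega^2)$.

The isometry $z\mapsto-z$ acts by $\omega\mapsto-\omega$. It preserves $G_\infty$ and exchanges $G_1$ with $G_{-1}$. So the odd part of $U$ is $\frac12(F_1-F_{-1})(G_1-G_{-1})$. The function $G_1-G_{-1}$ is odd and harmonic, and its singularities are given by \eqref{eq:G}. Hence
\[
G_1-G_{-1}=-\frac1{2\pi}\log\Big|\frac{z-1}{z+1}\Big|=\frac8\pi\Rea\omega+O(|\omega|^2).
\]
The first Fourier mode of $U$ in this cusp is therefore $\frac4\pi(F_1-F_{-1})\Rea\omega$. Evaluating at $x=\ka$ on both sides of $\si^j$, we find for the first Fourier coefficient of $u$ that
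\[
u_1(T)=\frac2\pi e^{-2\pi/\ka}d_j^+e^{-i\psi_j}+o(\la),\qquad u_1(-T)=\frac2\pi e^{-2\pi/\ka}d_j^-+o(\la),
\]
with $d_j^\pm=O(\la)$. The terms with $m\ge2$ in \eqref{eq:twist} add up to $O(\la^2e^{-4T})$. Thus
\[
\pd\la{\psi_j}=e^{-2T}\Big(\frac{64}\pi e^{-4\pi/\ka}d_j^+d_j^-\sin\psi_j+o(\la^2)\Big).
\]
Since $2T=2\pi^2/\ell_j-4\pi/\ka+o(1)$ by \eqref{eq:r}, this proves Theorem~\ref{thm:twist}.\qed

\medskip
For Corollary~\ref{cor:sharp}, take $\ell_j\in[y,2y]$ for $j\ge2$, where $y$ will be small and fixed, and let $\ell_1\to0$. Write $\la=\la_1$. We first apply Lemma~\ref{lem:ef} and \eqref{eq:close} with $\cS=\{1\}$. They show that $\|u-b^\pm\|_{L^2(M^\pm)}\to0$ uniformly in the twists, where the constants $b^\pm\ne0$ depend only on $\gamma^\pm$. So the outward flux of $u$ from a union $\Omega\subset M^\pm$ of pairs of pants is
\begin{equation}\label{eq:total}
-\la\int_\Omega u=-\la\big(b^\pm\Area(\Omega)+o(1)\big).
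\end{equation}
We also use \eqref{eq:flux} with $\cS$ the set of all indices. Its error is then $O(\la\sqrt y)$, with a constant depending only on $\gamma$.

For (i), choose $\cE$ so that both sides of $\si^2$ belong to one pair of pants $P\subset M^+$. Then $D_2a=0$, so the flux through $\si^2$ is $O(\la\sqrt y)$. By \eqref{eq:total}, the flux through the remaining boundary component of $P$ is $-\la(2\pi b^++o(1))$. Hence $|d_2^\pm|\ge|b^+|\la$ if $y$, and then $\ell_1$, are small. After decreasing $y$, Theorem~\ref{thm:twist} gives
\[
\Big|\pd\la{\psi_2}\Big|\ge c\la^2e^{-2\pi^2/\ell_2}\qquad\text{for }\psi_2\in[\pi/3,2\pi/3].
\]
The derivative is continuous, so it has constant sign on this interval. Integrating, and using $\la/\ell_1\to C_{top}$, proves (i).

For (ii), let $P\subset M^+$ be the pair of pants adjacent to $\si^1$. As $\gamma^+\ge2$, we can choose $\cE$ so that the other two boundary curves $\si^2,\si^3$ of $P$ both bound one further pair of pants. Take $\ell_2=2y$ and $\ell_3=y$, and let $J_2,J_3$ be the fluxes out of $P$ through these curves. By \eqref{eq:flux}, and by \eqref{eq:total} for $\Omega=M^+\setminus P$,
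\[
J_2=2J_3+O(\la\sqrt y),\qquad J_2+J_3=\la\big(b^+(A^+-2\pi)+o(1)\big).
\]
Hence $|d_1^+|=|J_2-J_3|\ge c(\gamma)\la$ if $y$, and then $\ell_1$, are small. The same construction in $M^-$ gives $|d_1^-|\ge c(\gamma)\la$. For small $y$, Theorem~\ref{thm:twist} now proves (ii).\qed

\section{Proof of the properties of the Green operator and the eigenfunctions}\label{sec:ef}

\subsection{The Green operator}

We begin with a Poincar\'e inequality relative to the image of $I$.

\begin{lemma}\label{lem:poincare}
Let $\varphi\in H^1(M)$, and let $b(v)$ be the mean of $\varphi$ over $K_v$. Then for $j\in\cS$
\[
|[\varphi]_j|\le\sqrt{r_j}\,\|d\varphi\|,\qquad|[\varphi]_j-D_jb|\le C\|d\varphi\|,\qquad\|\varphi-Ib\|\le C\|d\varphi\| .
\]
\end{lemma}

\begin{proof}
The first estimate is the Cauchy--Schwarz inequality applied to $\int\varphi_0'\,dx$. The Poincar\'e and trace inequalities on the cores give
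\[
\|\varphi-b(v)\|_{L^2(K_v)}+\|\varphi-b(v)\|_{L^2(\partial K_v)}\le C\|d\varphi\|,
\]
which implies the second estimate. Together, the first two show that $\ell_j(D_jb)^2\le C\|d\varphi\|^2$.

It remains to bound $\varphi-Ib$ on the half cylinders, say on $\{0\le x\le\ka\}\subset Z_j$. There
\[
\varphi-Ib=\big(\varphi-\varphi(\ka,t)\big)+\big(\varphi(\ka,t)-b(v_j^+)\big)+\eta\,D_jb .
\]
The first term is controlled by Hardy's inequality,
\[
\int_0^\ka\big(\varphi-\varphi(\ka,t)\big)^2dx\le4\int_0^\ka x^2\varphi_x^2\,dx\le4\int_0^\ka R\varphi_x^2\,dx .
\]
The second is controlled by the trace inequality above. The third has squared $L^2$ norm at most $C\ell_j(D_jb)^2$ by \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
Write $a=a_f$ and $w=\cG f-Ia$. Lemma~\ref{lem:current} and \eqref{eq:af} give $\ell_j|D_ja|\le C\|f\|$.

Let $\varphi\in H^1(M)$, with $b$ as in Lemma~\ref{lem:poincare}. Since $(d\cG f,d\varphi)=(f,\varphi)$ and $(f,Ib)=Q(a,b)$, we obtain from \eqref{eq:I} that
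\[
(dw,d\varphi)=(f,\varphi-Ib)+\sum_j\frac{\ell_j}\pi D_ja\,\big(D_jb-[\varphi]_j\big)+\sum_j\Big(\frac{\ell_j}\pi-\frac1{r_j}\Big)D_ja\,[\varphi]_j .
\]
By Lemma~\ref{lem:poincare} and \eqref{eq:r}, each term is at most $C\|f\|\,\|d\varphi\|$. Taking $\varphi=w$ gives $\|dw\|\le C\|f\|$.

For the $L^2$ bound, note that
\[
(dIa,dw)=(f,Ia)-\|dIa\|^2=\sum_j\Big(\frac{\ell_j}\pi-\frac1{r_j}\Big)(D_ja)^2=O(\|f\|^2).
\]
Therefore
\[
(f,w)=(d\cG f,dw)=\|dw\|^2+(dIa,dw)=O(\|f\|^2).
\]
By \eqref{eq:rank}, the map $f\mapsto w$ is a self-adjoint operator on $L^2_0$. Its norm is thus the supremum of $|(f,w)|$ over $\|f\|=1$, and so $\|w\|\le C\|f\|$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:ef} and \ref{lem:limit}}

\begin{proof}[Proof of Lemma~\ref{lem:ef}]
Proposition~\ref{prop:green} with $f=\la u$ gives $\|w\|_{H^1}\le C\la$ and $\ell_j|D_ja|\le C\la$. Then $|a|\le C\|Ia\|\le C$, and the bounds on $\zeta_j^2$ follow. Also
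\[
\sum_j\zeta_j^2=Q(a,a)=\la(u,Ia)=\la-\la(u,w)=\la+O(\la^2).
\]

Averaging the eigenvalue equation over $t$ gives $(Ru_0')'=-\la u_0$ on $Z_j$. Since $Ru_0'=D_ja/r+N$, we have $N'=-\la u_0$. Hence $|N(x)-N(\tilde x)|\le\la|x-\tilde x|^{1/2}$. Moreover
\[
\int_{-\ka}^\ka\frac{N^2}R\,dx\le\|dw\|^2\le C\la^2,\qquad\int_{|x|\le\min(\ell,\ka)}\frac{dx}R\ge\frac1{C\ell}.
\]
So $|N(\tilde x)|\le C\la\sqrt\ell$ at some point with $|\tilde x|\le\ell$, and the bound on $N$ follows. The flux through $\si^j$ is the value of $Ru_0'$ at $x=0$, which is $D_ja/r+N(0)$. With \eqref{eq:r} this gives \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
By Lemma~\ref{lem:pants}, the metrics on $M_v$ converge smoothly on compact subsets of $X_v$. By Lemma~\ref{lem:ef}, we may assume that $a$ and the fluxes of $u/\la$ converge. With $v'$ and $j$ as in Theorem~\ref{thm:const}, we then have $F_p=\lim\frac{\ell_j}{\pi\la}(a(v')-a(v))$.

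On the half cylinder belonging to $p$, we have $Ia-a(v)=(a(v')-a(v))\,\eta$. Hence $(Ia-a(v))/\la\to\sum_pF_pH_p$ locally uniformly on $X_v$. The functions $w/\la$ are bounded in $H^1(M)$. So $\tilde U=(u-a(v))/\la$ is locally bounded in $L^2$, and it solves $-\Delta\tilde U=a(v)+\la\tilde U$. By interior elliptic estimates, a subsequence converges locally smoothly to a solution $U$ of $-\Delta U=a^\infty(v)$. Thus $w/\la\to W:=U-\sum_pF_pH_p$, and $W\in H^1(X_v)$ by lower semicontinuity.

The divergence theorem on $M_v$ gives
\[
\sum_pF_p=-\lim\int_{M_v}u=-A_va^\infty(v).
\]
Consequently $U-\sum_qF_qG_q$ is harmonic. It has finite Dirichlet energy, because $W$ does and, by \eqref{eq:G}, so does each $G_q-H_q$. It therefore extends harmonically across the punctures of $X_v$, and is constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} P. Albin, F. Rochon and D. Sher, \emph{Resolvent, heat kernel, and torsion under degeneration to fibered cusps}, Mem. Amer. Math. Soc. 269 (2021).

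\bibitem{Batchelor} P. Batchelor, \emph{D\'eriv\'ee des petites valeurs propres des surfaces de Riemann}, Comment. Math. Helv. 73 (1998).

\bibitem{Burger88} M. Burger, \emph{Asymptotics of small eigenvalues of Riemann surfaces}, Bull. Amer. Math. Soc. 18 (1988), 39--40.

\bibitem{Burger90} M. Burger, \emph{Small eigenvalues of Riemann surfaces and graphs}, Math. Z. 205 (1990), 395--420.

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{BMMS} P. Buser, E. Makover, B. Muetzel and R. Silhol, \emph{Energy distribution of harmonic 1-forms and Jacobians of Riemann surfaces with a short closed geodesic}, arXiv:1810.05259.

\bibitem{Chaudhary} A. Chaudhary, \emph{Estimates for small eigenvalues of the Laplacian and conformal Laplacian on closed manifolds}, DPhil thesis, University of Oxford.

\bibitem{Colbois} B. Colbois, \emph{Petites valeurs propres du laplacien sur une surface de Riemann compacte et graphes}, C. R. Acad. Sci. Paris 301 (1985).

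\bibitem{CC} B. Colbois and Y. Colin de Verdi\`ere, \emph{Sur la multiplicit\'e de la premi\`ere valeur propre d'une surface de Riemann \`a courbure constante}, Comment. Math. Helv. 63 (1988), 194--208.

\bibitem{EJT} A. Erchenko, D. Jakobson and A. Tsypin, \emph{Flexibility of eigenvalues for graph Laplacians arising from genus 3 surfaces}, arXiv:2604.26308.

\bibitem{GLN} R. Gross, G. Lachman and A. Nachmias, \emph{A sharp lower bound on the small eigenvalues of surfaces}, arXiv:2407.21780.

\bibitem{GR} N. Gro{\ss}e and M. Rupflin, \emph{Sharp eigenvalue estimates on degenerating surfaces}, arXiv:1701.08491.

\bibitem{Iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Graduate Studies in Mathematics 53, Amer. Math. Soc., 2002.

\bibitem{Mukherjee} M. Mukherjee, \emph{An approximate inverse spectral theorem for manifolds of constant negative curvature}, arXiv:2603.21240.

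\bibitem{OW} K. Obitsu and S. A. Wolpert, \emph{Grafting hyperbolic metrics and Eisenstein series}, arXiv:0704.3169.

\bibitem{SWY} R. Schoen, S. Wolpert and S.-T. Yau, \emph{Geometric bounds on the low eigenvalues of a compact surface}, Proc. Sympos. Pure Math. 36 (1980), 279--285.

\bibitem{Schulze} M. Schulze, \emph{On the resolvent of the Laplacian on functions for degenerating surfaces of finite geometry}, arXiv:math/0410434.

\end{thebibliography}

\end{document}
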